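\documentclass[11pt, reqno, a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{result}[theorem]{Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Splitting of proper maps onto symmetric products]{The splitting of proper holomorphic maps onto symmetric products of an open Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

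\keywords{Proper holomorphic maps, symmetric products, Bergman kernel, generalized Jacobians}
\subjclass[2020]{Primary 32H35; Secondary 30F30, 32A25}

\begin{abstract}
Let $Y$ be a non-compact Riemann surface other than a compact surface with finitely many punctures. We prove that every proper holomorphic map from an $n$-dimensional product of complex manifolds onto $\Sym^n(Y)$ is a sum of maps defined on the factors. Nothing is assumed about the factors, or about the genus or the boundary of $Y$. The excluded surfaces are true exceptions: for each of them, the statement fails for all large $n$. For a domain in the Riemann sphere and a given $n\geq 2$, the statement holds exactly when the domain omits at least $n+3$ points.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

By a theorem of Remmert and Stein \cite{RS}, a proper holomorphic map between products of $n$ bounded planar domains acts on each variable separately, up to a permutation. Janardhanan \cite{Jan} studied the same phenomenon for products of hyperbolic Riemann surfaces. Edigarian and Zwonek \cite{EZ} found that it persists for the symmetric products of the unit disk $\disk$, and Chakrabarti and Gorai \cite{CG} extended their result to bounded planar domains. Our starting point is the following theorem of Bharali, Biswas, Divakaran and Janardhanan. To our knowledge, it is the most general one of this kind for non-compact surfaces.

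\begin{result}[{\cite[Theorem~1.5]{BBDJ}}]\label{r:bbdj}
Suppose that each of the Riemann surfaces $X_1,\dots,X_n$ is the complement of a non-empty indiscrete set in a compact surface. Suppose that $Y$ is the complement, in a compact surface, of a non-empty finite family of disjoint closed disks with $\mathcal{C}^2$ boundaries. Then every proper holomorphic map $X_1\times\dots\times X_n\to\Sym^n(Y)$ has the form $\langle F_1(x_1),\dots,F_n(x_n)\rangle$, where the $F_j:X_j\to Y$ are proper and holomorphic.
\end{result}

Here, $\langle y_1,\dots,y_n\rangle$ is the image of $(y_1,\dots,y_n)$ under the quotient map $\pi:Y^n\to\Sym^n(Y)$. We regard it as an effective divisor on $Y$, so that points of symmetric products can be added. All manifolds are assumed connected. For related results on compact surfaces, see \cite{BG} and the introduction of \cite{BBDJ}.

The purpose of this paper is to remove all hypotheses on the factors in Result~\ref{r:bbdj}, and to determine the non-compact surfaces $Y$ for which it holds for every $n$. Let $X_1,\dots,X_m$ be complex manifolds of dimensions $n_j\geq1$, with $n_1+\dots+n_m=n$. We say that a map $F:X_1\times\dots\times X_m\to\Sym^n(Y)$ \emph{splits} if there are proper holomorphic surjections $F_j:X_j\to\Sym^{n_j}(Y)$ such that
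\[
F(x_1,\dots,x_m)\,=\,F_1(x_1)+\dots+F_m(x_m).
\]
A map between $n$-fold symmetric products is \emph{induced} by a map $\phi$ of the underlying surfaces if it sends $\langle x_1,\dots,x_n\rangle$ to $\langle\phi(x_1),\dots,\phi(x_n)\rangle$. Finally, a non-compact Riemann surface is \emph{of finite type $(g,k)$} if it is biholomorphic to a compact surface of genus $g$ with $k\geq1$ points removed. In particular, the surface $Y$ in Result~\ref{r:bbdj} is not of finite type.

Our first theorem exhibits an obstruction to splitting.

\begin{theorem}\label{t:exotic}
Let $Y$ be of finite type $(g,k)$, and let $n\geq2$. Assume one of the following:
\begin{itemize}
\item[$(a)$] $g=0$ and $n\geq k-2$;
\item[$(b)$] $g\geq1$ and $n\geq 3g+k-1$;
\item[$(c)$] $g\geq1$, $n\geq 2g+k$, and some puncture is not a Weierstrass point.
\end{itemize}
Then $\Sym^n(Y)$ has a holomorphic automorphism $\Psi$ that is not induced by an automorphism of $Y$. The proper map $\Psi\circ\pi:Y^n\to\Sym^n(Y)$ does not split.
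\end{theorem}

Our main theorem shows that only surfaces of finite type can behave in this way.

\begin{theorem}\label{t:main}
Let $Y$ be a non-compact Riemann surface, and let $n\geq2$. If $Y$ is of finite type $(g,k)$, assume that $n\leq g+k-3$; otherwise assume nothing. Let $X_1,\dots,X_m$ be any complex manifolds of positive dimensions that add up to $n$. Then every proper holomorphic map of $X_1\times\dots\times X_m$ onto $\Sym^n(Y)$ splits.
\end{theorem}

If the factors are non-compact Riemann surfaces, their product is Stein. A proper holomorphic map from it into $\Sym^n(Y)$ then has finite fibres, and is automatically onto. Thus Theorem~\ref{t:main} contains Result~\ref{r:bbdj}. Composing with the quotient map and using Lemma~\ref{l:induced} below, we also get:

\begin{corollary}\label{c:sym}
Let $Y$ and $n$ be as in Theorem~\ref{t:main}, and let $X$ be any non-compact Riemann surface. Every proper holomorphic map $\Sym^n(X)\to\Sym^n(Y)$ is induced by a proper holomorphic map $X\to Y$. In particular, the complex manifold $\Sym^n(Y)$ determines $Y$, and all its automorphisms are induced by automorphisms of $Y$.
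\end{corollary}

The two theorems together give the following characterizations.

\begin{corollary}\label{c:iff}
Call a non-compact Riemann surface $Y$ \emph{$n$-rigid} if every proper holomorphic map from a product of $n$ non-compact Riemann surfaces to $\Sym^n(Y)$ splits.
\begin{itemize}
\item[$(a)$] $Y$ is $n$-rigid for every $n\geq2$ if and only if $Y$ is not of finite type.
\item[$(b)$] Given $n\geq2$, a domain $Y\subsetneq\Pj^1$ is $n$-rigid if and only if $\Pj^1\setminus Y$ has at least $n+3$ points.
\end{itemize}
\end{corollary}

\begin{remark}
For a surface of finite type and positive genus, we do not determine the exact set of $n$ for which it is $n$-rigid. The range $g+k-2\leq n\leq 3g+k-2$ is left open. It shrinks to $g+k-2\leq n\leq 2g+k-1$ if some puncture is not a Weierstrass point. The simplest open case is $\Sym^2$ of a once-punctured torus.
\end{remark}

The proof of Result~\ref{r:bbdj} depends on the tautness of $\Sym^n(Y)$, which is not available in our setting. Zwonek \cite{Zw} showed that, for a domain $Y\subsetneq\Pj^1$, the manifold $\Sym^n(Y)$ is Kobayashi hyperbolic only if $Y$ omits at least $2n+1$ points. Also, if $Y$ is a two-sheeted branched cover of $\C$ of infinite genus, then $\Sym^n(Y)$ contains an entire curve for every $n\geq2$. We use two other ingredients:
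\begin{itemize}
\item[$(i)$] Bell's transformation formula for the Bergman kernel \cite{Bell}, applied with harmonic weights. It shows that certain $n$-forms pull back under $F$ to \emph{finite} sums of products of forms on the factors. This gives a uniform bound for the valence of $F$ on slices, which replaces normal families.
\item[$(ii)$] A dichotomy. If $Y$ carries a non-constant bounded holomorphic function, we follow the plan of \cite{RS,EZ}, and find a holomorphic expression in the derivatives of $F$ that vanishes at infinity. If it does not, a Liouville argument separates the variables in abelian integrals. We then finish with a computation in the spirit of the classical theory of translation manifolds (see \cite{Lit}).
\end{itemize}

\section{Preliminaries on symmetric products}\label{s:prelim}

From now on, $Y$ is a non-compact Riemann surface and $M:=\Sym^n(Y)$. The holomorphic functions on an open set $U\subset M$ are the symmetric holomorphic functions on $\pi^{-1}(U)$. The manifold $M$ is Stein, being the quotient of a Stein manifold by a finite group. The points of $M$ with a repeated entry form a hypersurface $\Delta$. By convention, $\Sym^0(Y)$ is a point.

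If $\omega$ is a holomorphic $1$-form on $Y$, then $\omega(y_1)+\dots+\omega(y_n)$ is locally the differential of a symmetric holomorphic function. So it descends to a holomorphic $1$-form $\tr\omega$ on $M$. Likewise, a real harmonic function $h$ on $Y$ gives a pluriharmonic function $\tr h:=\sum_a h(y_a)$ on $M$.

Let $F:X\to M$ be a proper holomorphic surjection, where $\dim X=n$. By the theorems of Sard and Remmert, its critical values form a proper analytic subset $B\subset M$. Over $M\setminus B$, the map $F$ is an unbranched covering of some finite degree $d$. The set $X^*:=F^{-1}(M\setminus\Delta)$ is connected and dense in $X$. Near each point of $X^*$ we have $F=\langle y_1,\dots,y_n\rangle$, where the $y_a$ are holomorphic maps into $Y$. We call them the \emph{branches} of $F$. No branch is constant, since the Jacobian of $F$ does not vanish identically.

If $X=X'\times X''$, call a branch \emph{fixed} if it is locally independent of $x'\in X'$, and \emph{moving} otherwise.

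\begin{lemma}\label{l:fixed}
The number $r$ of moving branches is the same at all points of $X^*$. There are holomorphic maps $G:X\to\Sym^r(Y)$ and $F'':X''\to\Sym^{n-r}(Y)$, given on $X^*$ by the moving and the fixed branches respectively, such that
\[
F(x',x'')\,=\,G(x',x'')+F''(x'').
\]
\end{lemma}
\begin{proof}
By the identity theorem, $r$ is locally constant on $X^*$, hence constant. The moving branches and the fixed branches therefore define two holomorphic maps from $X^*$ to symmetric products of $Y$. Near any point of $X$, these maps take values in compact subsets of their targets. The targets embed as closed submanifolds of Euclidean spaces, so both maps extend to $X$ by Riemann's extension theorem. The derivative of the second map along $X'$ is zero, so it depends only on $x''$.
\end{proof}

\begin{lemma}\label{l:induced}
Let $X$ be a Riemann surface, and let $\Psi:\Sym^n(X)\to M$ be a map such that $\Psi\circ\pi:X^n\to M$ splits. Then $\Psi$ is induced by a proper holomorphic map $\phi:X\to Y$. If $\Psi$ is injective, then $\phi$ is a biholomorphism.
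\end{lemma}
\begin{proof}
Write $\Psi\circ\pi=\sum_jF_j(x_j)$. By symmetry, $F_1(x)+F_j(z)=F_1(z)+F_j(x)$ as divisors, for all $x,z\in X$ and all $j$. Given $x$, choose $z$ with $F_1(z)\neq F_1(x)$. Then $F_1(x)=F_j(x)$. So all the $F_j$ equal one proper surjection $\phi$. If $\phi(x)=\phi(z)$, then $\Psi\langle x,\dots,x\rangle=\Psi\langle z,\dots,z\rangle$, which gives the last assertion.
\end{proof}

\section{Bergman kernels and their consequences}\label{s:bergman}

Let $Z$ be a complex manifold of dimension $l$, and let $\varphi$ be a continuous real function on $Z$. We denote by $A^2(Z,\varphi)$ the Hilbert space of holomorphic $l$-forms of finite norm for the inner product
\[
(\alpha,\beta)\,:=\,2^{-l}\,i^{l^2}\int_Z e^{2\varphi}\,\alpha\wedge\overline{\beta}.
\]
For a $1$-form $\omega$ on $Y$, we write $|\omega|^2:=\frac i2\,\omega\wedge\overline\omega$. Evaluating the coefficient of a form at a point $z$, in some chart, is a bounded functional on $A^2(Z,\varphi)$. A non-zero scalar times the element representing this functional will be called a \emph{kernel form at $z$}. Let $A_0(Z,\varphi)$ be the space of \emph{finite} linear combinations of kernel forms.

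The next lemma is standard. Part $(b)$ is a form of Bell's formula \cite{Bell}.

\begin{lemma}\label{l:kernel}
\begin{itemize}
\item[$(a)$] If $\alpha'$ and $\alpha''$ are kernel forms of $A^2(Z',\varphi')$ and $A^2(Z'',\varphi'')$ at $z'$ and $z''$, then $\alpha'\wedge\alpha''$ is a kernel form of $A^2(Z'\times Z'',\varphi'+\varphi'')$ at $(z',z'')$.
\item[$(b)$] Let $F:X\to M$ be as in Section~\ref{s:prelim}. If $\kappa$ is a kernel form of $A^2(M,\varphi)$ at a point $w\notin B$, then $F^*\kappa\in A_0(X,\varphi\circ F)$.
\item[$(c)$] Let $h$ be harmonic on $Y$, and let $\omega_1,\dots,\omega_n$ be kernel forms of $A^2(Y,h)$ at distinct points $q_1,\dots,q_n$. Then $\tr\omega_1\wedge\dots\wedge\tr\omega_n$ is a kernel form of $A^2(M,\tr h)$ at $\langle q_1,\dots,q_n\rangle$.
\end{itemize}
\end{lemma}
\begin{proof}
By the sub-mean-value inequality, every slice of a square-integrable holomorphic form on $Z'\times Z''$ is square-integrable. So $(a)$ follows from Fubini's theorem.

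For $\beta\in A^2(X,\varphi\circ F)$, let $F_*\beta$ be the sum of the pull-backs of $\beta$ under the $d$ local inverses of $F$ on $M\setminus B$. Then $\|F_*\beta\|^2\leq d\|\beta\|^2$, so $F_*\beta$ extends holomorphically across $B$. A change of variables gives
\begin{equation}\label{e:adjoint}
(\beta,F^*\alpha)\,=\,(F_*\beta,\alpha)\qquad\forall\alpha\in A^2(M,\varphi).
\end{equation}
For $\alpha=\kappa$, the right-hand side is a linear combination of the values of $\beta$ at the $d$ points of $F^{-1}\{w\}$. This proves $(b)$.

For $(c)$, put $\kappa:=\omega_1(y_1)\wedge\dots\wedge\omega_n(y_n)$. By $(a)$, this is a kernel form on $Y^n$ at $(q_1,\dots,q_n)$. Moreover, $\pi_*\kappa=\tr\omega_1\wedge\dots\wedge\tr\omega_n$. Applying \eqref{e:adjoint} to $\pi$, we get $(\alpha,\pi_*\kappa)=(\pi^*\alpha,\kappa)$. Since $\pi$ is a local biholomorphism at $(q_1,\dots,q_n)$, the assertion follows.
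\end{proof}

Let us call a holomorphic $1$-form $\omega$ on $Y$ \emph{logarithmic} if $\omega=2\partial f$ for a real harmonic function $f$ such that
\begin{equation}\label{e:log}
\int_{f^{-1}(I)}|\omega|^2\,\leq\,2\pi|I|\qquad\text{for every interval }I\subset\mathbb{R}.
\end{equation}
The hypothesis of Theorem~\ref{t:main} is used only through the following lemma.

\begin{lemma}\label{l:forms}
Let $Y$ and $n$ be as in Theorem~\ref{t:main}.
\begin{itemize}
\item[$(a)$] There is a harmonic function $h$ on $Y$ with $\dim A^2(Y,h)\geq n+1$.
\item[$(b)$] There is an $(n+2)$-dimensional space $\W$ of holomorphic $1$-forms on $Y$ with a basis each of whose members is logarithmic or lies in $A^2(Y,0)$.
\item[$(c)$] If $Y$ carries a non-constant bounded holomorphic function $\chi$, then $A^2(Y,0)\neq\{0\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose first that $Y$ has infinite genus. Then $A^2(Y,0)$ is infinite-dimensional, which gives all three assertions. This fact is classical (see \cite[Chapter~V]{AS}). Indeed, $p$ handles give $2p$ compactly supported closed $1$-forms with a non-singular intersection matrix. Their projections to the space of square-integrable harmonic forms are linearly independent, and each such form is the sum of a holomorphic and an antiholomorphic square-integrable form.

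Now let $Y$ have finite genus $g$. Then $Y$ is a domain in a compact surface $S$ of genus $g$ \cite{Boc}. If $Y$ is not of finite type, then $S\setminus Y$ is infinite. So in either case there are distinct points $p_1,\dots,p_k\in S\setminus Y$, with $k\geq1$ and $g+k\geq n+3$. For $i<k$, let $f_i$ be a harmonic function on $S\setminus\{p_i,p_k\}$ with the singularities $\log|z|$ at $p_i$ and $-\log|z|$ at $p_k$.

The flux of $f_i$ across each regular level set is $2\pi$. By the coarea formula, $2\partial f_i$ satisfies \eqref{e:log}. These $k-1$ forms, together with the holomorphic forms on $S$, span a space of dimension $g+k-1\geq n+2$. This gives $(b)$.

Put $h:=k^{-1}\sum_{i<k}f_i$. Then $e^{2h}$ is comparable to $|z|^{2/k}$ near $p_i$ for $i<k$, and to $|z|^{-2+2/k}$ near $p_k$. Hence $A^2(Y,h)$ contains $H^0(S,K_S+p_1+\dots+p_{k-1})$, whose dimension is at least $g+k-2\geq n+1$. This gives $(a)$.

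Part $(c)$ is clear if $g\geq1$. If $g=0$, we may assume that $\infty\in Y\subset\Pj^1$. Then $(\chi-\chi(\infty))^2dz$ is a non-zero element of $A^2(Y,0)$.
\end{proof}

\begin{proposition}\label{p:rank}
Let $Y$ and $n$ be as in Theorem~\ref{t:main}. Let $F:X=X'\times X''\to M$ be a proper holomorphic surjection, where $\dim X=n$. There exist linearly independent holomorphic $1$-forms $\omega_0,\dots,\omega_n$ on $Y$, and a holomorphic function $\Phi$ on $X$, such that each of the forms
\[
\Omega_i\,:=\,e^{\Phi}\,F^*\Big(\bigwedge\nolimits_{l\neq i}\tr\omega_l\Big),\qquad i=0,\dots,n,
\]
is a finite sum of forms $\alpha'\wedge\alpha''$, with $\alpha'$ and $\alpha''$ holomorphic forms of top degree on $X'$ and $X''$.
\end{proposition}
\begin{proof}
Take $h$ from Lemma~\ref{l:forms}$(a)$. For generic $(q_0,\dots,q_n)\in Y^{n+1}$, the evaluations at $q_0,\dots,q_n$ are linearly independent on $A^2(Y,h)$, and none of the divisors $\sum_{l\neq i}q_l$ lies in $B\cup\Delta$. Let $\omega_l$ be a kernel form at $q_l$, and put $H:=(\tr h)\circ F$. By parts $(c)$ and $(b)$ of Lemma~\ref{l:kernel},
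\[
F^*\Big(\bigwedge\nolimits_{l\neq i}\tr\omega_l\Big)\,\in\,A_0(X,H),\qquad i=0,\dots,n.
\]

Fix $(o',o'')\in X$, and set $H'(x'):=H(x',o'')$ and $H''(x''):=H(o',x'')$. The pluriharmonic function $H-H'-H''$ is constant on $X'\times\{o''\}$ and on $\{o'\}\times X''$. Loops in these two slices generate $H_1(X,\Z)$, so its conjugate differential has no periods. Thus $H-H'-H''={\rm Re}\,\Phi$ for a holomorphic function $\Phi$ on $X$.

Multiplication by $e^\Phi$ is a unitary map from $A^2(X,H)$ onto $A^2(X,H'+H'')$, and it takes kernel forms to kernel forms. So $\Omega_i\in A_0(X,H'+H'')$, and Lemma~\ref{l:kernel}$(a)$ completes the proof.
\end{proof}

\section{The proof of Theorem~\ref{t:exotic}}\label{s:exotic}

Write $Y=S\setminus\{p_1,\dots,p_k\}$, with $S$ compact of genus $g$. By Lemma~\ref{l:induced}, the last assertion of the theorem follows from the first.

\begin{proof}[The proof in case $(a)$]
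Identify $\Sym^n(\Pj^1)$ with the projective space $\Pj^n$ of binary forms of degree $n$. Then $M$ is the complement of the hyperplanes $H_i$ of forms vanishing at $p_i$, and these are in general position.

If $k\leq n+1$, then $M\cong(\C^*)^{k-1}\times\C^{n+1-k}$ is homogeneous. Induced automorphisms preserve $\Delta$, so some automorphism is not induced.

If $k=n+2$, every permutation of the $H_i$ is realized by a projective transformation, which restricts to an automorphism of $M$. If that automorphism is induced by $\phi$, then $\phi$ is a M\"obius map that permutes the $p_i$ in the same way. But some permutation of $p_1,\dots,p_4$ changes their cross-ratio.
\end{proof}

In positive genus, we translate along the fibres of the Abel map to a generalized Jacobian that is chosen to be Stein. For the Abel map and Abel's theorem with a modulus, we refer to \cite[Chapter~V]{Serre}.

\begin{proof}[The proof in cases $(b)$ and $(c)$]
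In case $(b)$, put $D:=(2g-1)p_1$. In case $(c)$, put $D:=g\,p_i$, where $p_i$ is not a Weierstrass point. In both cases $h^0(D)=\deg D-g+1$. Put $\mm:=D+p_1+\dots+p_k$. Our hypothesis says that
\begin{equation}\label{e:nlarge}
n\,\geq\,g+\deg\mm.
\end{equation}

The space $V:=H^0(S,K_S+\mm)$ has dimension $g+\deg\mm-1$. The kernel of the period map $V\to H^1(Y,\C)$ is $dH^0(S,D)$, which has dimension $\deg D-g$. So the image has dimension $2g+k-1$, and the period map is onto. A basis of $H_1(Y,\Z)$ therefore gives $\C$-linearly independent vectors in $V^*$. Hence
\[
J\,:=\,V^*/H_1(Y,\Z)\,\cong\,(\C^*)^{2g+k-1}\times\C^{\deg D-g}
\]
is a Stein manifold.

Fix $y_0\in Y$. Let $A:M\to J$ be the Abel map, which sends $\langle y_1,\dots,y_n\rangle$ to the functional $\omega\mapsto\sum_a\int_{y_0}^{y_a}\omega$. Since $n\geq\dim V$, it is a submersion at a generic point. By Abel's theorem, $A(\delta)=A(\delta')$ whenever $\delta'-\delta$ is the divisor of a meromorphic function $f$ on $S$ such that $f-1$ vanishes on $\mm$, multiplicities included. Restricting functionals to $H^0(S,K_S)$ gives a holomorphic map $\rho:J\to\Pic^n(S)$ with $\rho(A(\delta))=\mathcal{O}(\delta)$.

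Take the Poincar\'e bundle on $\Pic^n(S)\times S$, trivialized along $\Pic^n(S)\times\{p_1\}$, and let $\mathcal{L}$ be its pull-back to $J\times S$. For $\delta\in M$, there is a unique section $s_\delta$ of $\mathcal{L}|_{\{A(\delta)\}\times S}$ that has divisor $\delta$ and satisfies $s_\delta(p_1)=1$. It depends holomorphically on $\delta$, by the universal property of the Poincar\'e bundle \cite[Chapter~IV]{ACGH}.

By Grauert's theorem, the direct image of $\mathcal{L}(-J\times\mm)$ on $J$ is coherent. By Riemann--Roch and \eqref{e:nlarge}, its generic rank is at least $n-\deg\mm-g+1\geq1$. Cartan's Theorem~A now gives a holomorphic section $e\not\equiv0$ of $\mathcal{L}$ that vanishes on $J\times\mm$. For $t\in\C$, define
\[
\Psi_t(\delta)\,:=\,{\rm div}\big(s_\delta+t\,e(A(\delta),\cdot\,)\big).
\]
The section on the right does not vanish at any puncture, so $\Psi_t$ is a holomorphic self-map of $M$. Abel's theorem gives $A\circ\Psi_t=A$, and therefore
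\[
s_{\Psi_t(\delta)}\,=\,s_\delta+t\,e(A(\delta),\cdot\,).
\]
It follows that $\Psi_t\circ\Psi_{t'}=\Psi_{t+t'}$, so each $\Psi_t$ is an automorphism. Since $A(M)$ has interior points, $e(A(\delta),\cdot\,)\not\equiv0$ for some $\delta$. The $\Psi_t$ are thus pairwise distinct. But $Y$ has only finitely many automorphisms, as $g,k\geq1$.
\end{proof}

\section{Technical propositions}\label{s:technical}

In this section, $F:X'\times X''\to M$, the $\omega_i$ and the $\Omega_i$ are as in Proposition~\ref{p:rank}. In terms of branches and local coordinates on $Y$,
\begin{equation}\label{e:Omega}
\Omega_i\,=\,e^\Phi\det\big[\omega_l(y_a)\big]_{l\neq i,\;1\leq a\leq n}\;dy_1\wedge\dots\wedge dy_n.
\end{equation}
The $\omega_l$ are linearly independent, so $\Omega_0\not\equiv0$. Hence
\[
X^\circ\,:=\,\{x\in X^*:\Omega_0(x)\neq0\}
\]
is the complement of a proper analytic subset of $X$. The map $F$ is a local biholomorphism on $X^\circ$.

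By a \emph{test disk} we mean a holomorphic map $\gamma$ from $\{|t|<2\}$ into a coordinate patch of $X'$ for which the set
\[
X''_\gamma\,:=\,\{x''\in X'':(\gamma(0),x'')\in X^\circ\}
\]
is non-empty. This set is then the complement of a proper analytic subset of $X''$. For $x''\in X''_\gamma$, the point $(\gamma(t),x'')$ lies in $X^*$ for all $t\in\overline\disk$ outside a finite set $T$. Locally on $\disk\setminus T$, we write $y_a(t)$ for the branches of $F$ along this slice. Given a holomorphic $1$-form $\omega$ on $Y$, we write
\[
y_a^*\omega\,=\,w_a(t)\,dt.
\]
Let $\lambda$ denote area measure. The essential point of the next result is that $N$ does not depend on $x''$.

\begin{proposition}\label{p:valence}
For each test disk $\gamma$, there is a constant $N$ such that, for all $x''\in X''_\gamma$, all holomorphic $1$-forms $\omega$ on $Y$ and all Borel sets $E\subset Y$,
\[
\int_\disk\;\sum_{a\,:\,y_a(t)\in E}|w_a(t)|^2\,d\lambda(t)\,\leq\,N\int_E|\omega|^2.
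\]
\end{proposition}
\begin{proof}
Use the coordinate patch containing the image of $\gamma$, and any chart at $x''$. Let $u_i(t)$ be the coefficient of $\Omega_i$ at $(\gamma(t),x'')$. By Proposition~\ref{p:rank}, the $u_i$ lie in a finite-dimensional space $U$ of holomorphic functions on $\{|t|<2\}$ that does not depend on $x''$. The unit sphere of $U$ is compact. By Hurwitz's theorem, there is an $N$ such that every non-zero member of $U$ has at most $N$ zeros in $\overline\disk$.

Fix $x''\in X''_\gamma$, and consider
\[
\Theta(t,y)\,:=\,\sum_{i=0}^n(-1)^i\,u_i(t)\,\omega_i(y).
\]
If $t\in\disk\setminus T$ and $y=y_a(t)$, then $\Theta(t,y)=0$. Indeed, by \eqref{e:Omega}, it is a multiple of a determinant with two equal columns. On the other hand, $u_0(0)\neq0$, so $\Theta(0,\cdot)$ is a non-zero $1$-form on $Y$. For every $y$ outside its discrete zero set, $\Theta(\cdot,y)$ is a non-zero member of $U$.

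For such a $y$, there are therefore at most $N$ points $t\in\disk\setminus T$ at which $y$ is one of the $y_a(t)$. At each of them, it is exactly one of the $y_a(t)$. The inequality now follows from the area formula.
\end{proof}

To handle logarithmic forms, we need a truncation estimate of the kind introduced by Boccardo and Gallou\"et \cite{BoG}.

\begin{lemma}\label{l:trunc}
Let $u\in W^{1,2}(\disk)$ be real-valued. Suppose that $\int_{\{u\in I\}}|\nabla u|^2\,d\lambda\leq C|I|$ for every interval $I$. Then $\int_\disk|\nabla u|\,d\lambda$ is bounded by a constant that depends only on $C$.
\end{lemma}
\begin{proof}
Subtracting a constant, we may assume that $0$ is a median of $u$. For $s>0$, the function $u_s:=\max(-s,\min(u,s))$ also has median $0$. The Sobolev--Poincar\'e inequality gives
\[
\|u_s\|_{L^4}\,\leq\,c\,\|\nabla u_s\|_{L^2}\,\leq\,c\,(2Cs)^{1/2},
\]
with $c$ an absolute constant. Hence $\lambda\{|u|\geq s\}\leq 4c^4C^2s^{-2}$. By the Cauchy--Schwarz inequality,
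\[
\int_{\{s\leq|u|<2s\}}|\nabla u|\,d\lambda\,\leq\,(2Cs)^{1/2}\,(4c^4C^2s^{-2})^{1/2}\,=\,c^2(2C)^{3/2}s^{-1/2}.
\]
Sum this over $s=1,2,4,\dots$, and add the bound $(2\pi C)^{1/2}$ for the integral over $\{|u|<1\}$.
\end{proof}

Let $\xi_\omega(t,x'')$ be the value of $F^*\tr\omega$ at $(\gamma(t),x'')$ on the vector $(\dot\gamma(t),0)$. This is a holomorphic function of $(t,x'')$. It equals $\sum_aw_a(t)$ when $x''\in X''_\gamma$ and $t\in\disk\setminus T$.

\begin{proposition}\label{p:bounded}
Let $\W$ be as in Lemma~\ref{l:forms}$(b)$. For each $\omega\in\W$ and each test disk $\gamma$, the function $\xi_\omega(0,\cdot)$ is bounded on $X''$.
\end{proposition}
\begin{proof}
We may assume that $\omega$ is logarithmic or lies in $A^2(Y,0)$. By the mean-value inequality and the density of $X''_\gamma$, it suffices to bound $\int_\disk\sum_a|w_a|\,d\lambda$ uniformly for $x''\in X''_\gamma$. If $\omega\in A^2(Y,0)$, such a bound follows from Proposition~\ref{p:valence} and the Cauchy--Schwarz inequality.

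Let $\omega=2\partial f$ be logarithmic, so that $|w_a|=|\nabla(f\circ y_a)|$. Let $v_1(t)\leq\dots\leq v_n(t)$ be the numbers $f(y_a(t))$ arranged in increasing order. The $v_b$ are continuous on $\overline\disk$ and locally Lipschitz on $\disk\setminus T$. Locally, two of the harmonic functions $f\circ y_a$ either coincide or agree only on a closed null set. So, almost everywhere, the pairs $(v_b,\nabla v_b)$ are a permutation of the pairs $(f\circ y_a,\nabla(f\circ y_a))$. Proposition~\ref{p:valence} and \eqref{e:log} then give
\[
\int_{\{v_b\in I\}}|\nabla v_b|^2\,d\lambda\,\leq\,2\pi N|I|\qquad\text{for every interval }I.
\]
Since $v_b$ is bounded and $T$ is finite, it follows that $v_b\in W^{1,2}(\disk)$. By Lemma~\ref{l:trunc}, the integral of $\sum_a|w_a|=\sum_b|\nabla v_b|$ is bounded in terms of $n$ and $N$ alone.
\end{proof}

\section{The proof of Theorem~\ref{t:main}}\label{s:main}

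\begin{proof}[The proof of Theorem~\ref{t:main}]
There is nothing to prove if $m=1$, so let $m\geq2$. Fix $j$. Put $X'':=X_j$, and let $X'$ be the product of the other factors. Write $n':=\dim X'$ and $n'':=\dim X''$. We use the notation of Section~\ref{s:technical}, and we let $r$, $G$ and $F''$ be as in Lemma~\ref{l:fixed}. The main task is to show that
\begin{equation}\label{e:goal}
r\,\leq\,n'.
\end{equation}

\smallskip
\noindent{\bf Step 1.} \emph{Proving \eqref{e:goal} when $Y$ carries a non-constant bounded holomorphic function.}

Let $\chi$ be such a function, scaled so that $|\chi|\leq1/2$. By Lemma~\ref{l:forms}$(c)$, there is an $\omega\in A^2(Y,0)$ of norm $1$. Assume that $r>n'$. We always number the branches so that $y_1,\dots,y_r$ are the moving ones.

Choose a generic point $(x_0',x_0'')\in X^\circ$ and a generic vector $v\in T_{x'_0}X'$. At this point the numbers $\chi(y_a)$ are distinct, and $\omega(dy_a(v))\neq0$ for all $a\leq r$. Take a test disk $\gamma$ with $\gamma(0)=x_0'$ and with $\dot\gamma(0)$ a non-zero multiple of $v$. Define a holomorphic function of $(t,x'')$ by
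\[
\tau(t,x'')\,:=\,\det\Big[\big(G^*\tr(\chi^{i+l}\omega)\big)_{(\gamma(t),x'')}(\dot\gamma(t),0)\Big]_{0\leq i,l\leq r-1},
\]
where the traces are taken on $\Sym^r(Y)$. For $x''\in X''_\gamma$ and $t\in\disk\setminus T$, the entries of this Hankel matrix are $\sum_{a\leq r}\chi(y_a)^{i+l}w_a$. By Vandermonde's formula,
\begin{equation}\label{e:hankel}
\tau\,=\,\prod_{a<b\leq r}\big(\chi(y_a)-\chi(y_b)\big)^2\;\prod_{a\leq r}w_a.
\end{equation}
In particular, $\tau(0,x_0'')\neq0$.

Let $Z$ be an irreducible component through $x_0''$ of the fibre of $F''$ that contains $x_0''$. Then $\dim Z\geq n''-(n-r)=r-n'\geq1$. The map $F(x_0',\cdot)$ is injective near $x_0''$, so it is non-constant on $Z$. Since $M$ is Stein, $Z$ is not compact. Note also that $Z\cap X''_\gamma$ is dense in $Z$, because $x_0''\in X''_\gamma$.

We claim that $\tau(0,\cdot)$ tends to $0$ at infinity on $Z$. Given $\eps>0$, choose a compact set $K\subset Y$ that contains the support of $F''(x_0'')$ and satisfies $\int_{Y\setminus K}|\omega|^2\leq\eps$. Since $F$ is proper, the projection $K''$ of $F^{-1}(\pi(K^n))$ to $X''$ is compact.

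Let $x''\in(Z\cap X''_\gamma)\setminus K''$. For each $t\in\disk\setminus T$, some $y_a(t)$ lies outside $K$. It must be a moving branch, because $F''(x'')=F''(x_0'')$. Put
\[
P(t):=\sum_{a}|w_a(t)|^2,\qquad Q(t):=\sum_{a\,:\,y_a(t)\notin K}|w_a(t)|^2.
\]
Then \eqref{e:hankel} gives $|\tau|^2\leq P^{r-1}Q$. The function $|\tau(\cdot,x'')|^{2/r}$ is subharmonic. By H\"older's inequality and Proposition~\ref{p:valence},
\[
\pi\,|\tau(0,x'')|^{2/r}\,\leq\,\int_\disk|\tau|^{2/r}d\lambda\,\leq\,\Big(\int_\disk P\,d\lambda\Big)^{1-1/r}\Big(\int_\disk Q\,d\lambda\Big)^{1/r}\,\leq\,N\eps^{1/r}.
\]
By continuity, this bound holds on all of $Z\setminus K''$, which proves the claim.

The maximum principle on the non-compact irreducible analytic set $Z$ now forces $\tau(0,\cdot)\equiv0$ on $Z$. This contradicts $\tau(0,x''_0)\neq0$.

\smallskip
\noindent{\bf Step 2.} \emph{Proving \eqref{e:goal} when every bounded holomorphic function on $Y$ is constant.}

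In this case every bounded holomorphic function on $Y^n$, and hence on $M$, is constant. Let $f$ be a bounded holomorphic function on $X$. The elementary symmetric functions of its values on the fibres of $F$ are bounded and holomorphic on $M\setminus B$. They extend to $M$, and so are constant. Thus $f$ takes only finitely many values, and is constant. It follows that every bounded holomorphic function on $X''$ is constant.

By Proposition~\ref{p:bounded}, $\xi_\omega(0,\cdot)$ is therefore constant for every $\omega\in\W$ and every test disk. Work near a point of $X^\circ$, using local coordinates on $X'$, on $X''$, and on $Y$ near each $y_a$. Write $\omega(y)$ for the coefficient of $\omega$, and $\omega'(y)$ for its derivative. Let $v'$ and $v''$ be constant vector fields along $X'$ and $X''$ respectively. We have just shown that $\sum_a\omega(y_a)\,\partial_{v'}y_a$ does not depend on $x''$. Differentiating along $v''$, we get
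\begin{equation}\label{e:mixed}
\sum_{a=1}^n\omega'(y_a)\,\partial_{v'}y_a\,\partial_{v''}y_a\,+\,\sum_{a=1}^n\omega(y_a)\,\partial_{v'}\partial_{v''}y_a\,=\,0\qquad\forall\omega\in\W.
\end{equation}

For generic $(y_1,\dots,y_n)\in Y^n$ and all $a\neq b$, the $n+2$ functionals
\begin{equation}\label{e:functionals}
\omega\,\longmapsto\,\omega(y_1),\ \dots,\ \omega(y_n),\ \omega'(y_a),\ \omega'(y_b)
\end{equation}
are linearly independent on $\W$. To see this, note that two independent forms have a non-zero Wronskian. So, on any space of forms of dimension at least $2$, vanishing to order two at a generic point imposes two conditions. Choosing $y_a$, then $y_b$, and then the remaining points one at a time, we cut $\W$ down to $\{0\}$. Thus the determinant of \eqref{e:functionals} does not vanish identically on $Y^n$.

Since $F$ is a local biholomorphism on $X^\circ$, we can fix a point $x\in X^\circ$ at which this independence holds, and at which every moving branch has a non-zero derivative along $X'$. Identify $T_xX$ with $\C^n$ by means of $(dy_1,\dots,dy_n)$. Then $\C^n=U'\oplus U''$, where $U'$ and $U''$ are the tangent spaces of the two factors. By \eqref{e:mixed}, we have:
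\begin{itemize}
\item[$(*)$] If $v'\in U'$, $v''\in U''$, and the vector $(v'_av''_a)_{1\leq a\leq n}$ has at most two non-zero entries, then this vector is zero.
\end{itemize}

Apply the Laplace expansion to the matrix formed by a basis of $U'$ and a basis of $U''$. This gives a partition $\{1,\dots,n\}=I'\sqcup I''$ such that the coordinate projections $U'\to\C^{I'}$ and $U''\to\C^{I''}$ are isomorphisms. Hence $U'$ and $U''$ have bases of the form
\[
e_a+\sum_{b\in I''}\alpha_{ab}\,e_b\quad(a\in I')\qquad\text{and}\qquad e_b+\sum_{a\in I'}\beta_{ba}\,e_a\quad(b\in I''),
\]
respectively. The coordinatewise product of the $a$-th vector of the first basis and the $b$-th vector of the second is $\beta_{ba}e_a+\alpha_{ab}e_b$. By $(*)$, every $\alpha_{ab}$ is zero. So, for $b\in I''$, the derivative of $y_b$ along $X'$ vanishes at $x$. By the choice of $x$, these $n''$ branches are fixed. This proves \eqref{e:goal}.

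\smallskip
\noindent{\bf Step 3.} \emph{Constructing $F_1,\dots,F_m$.}

By \eqref{e:goal}, for each $j$ at least $n_j=\dim X_j$ of the branches depend only on $x_j$. No branch is constant, so these sets of branches are disjoint for different $j$. Since $\sum_jn_j=n$, the $j$-th set has exactly $n_j$ members, and every branch belongs to one of the sets. Let $F_j:X_j\to\Sym^{n_j}(Y)$ be the map $F''$ that Lemma~\ref{l:fixed} provides when $X''=X_j$. Then $F=F_1+\dots+F_m$ on $X^*$, and so on $X$ by continuity.

Freezing all the variables except $x_j$, we see that $F_j$ is proper because $F$ is. As $F$ has rank $n$ at some point, $F_j$ has rank $n_j$ at some point. By Remmert's proper mapping theorem, $F_j$ is onto. Thus $F$ splits.
\end{proof}

\end{document}
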